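\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\spn}{sp}

\title{Triangulating Riemannian manifolds with optimal additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complete Riemannian manifold of dimension at least three has a triangulation in which the simplicial distance between any two vertices differs from their Riemannian distance by less than~$1$, and all simplices have uniformly bounded intrinsic diameter. No uniform net or bound on the geometry is assumed, and we determine exactly which additive errors can be guaranteed. This answers a question of Georgakopoulos and Vigolo. For surfaces with a uniform net, we lower the multiplicative distortion in their theorem to $1+\eps$, up to rescaling.
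\end{abstract}

\maketitle

\section{Introduction}

Every smooth manifold can be triangulated \cite{Whitehead}. A triangulation $T$ carries a metric of its own: the \emph{simplicial distance} $d_T(u,v)$ between two vertices is the least number of edges in a path joining them. If the manifold $M$ is Riemannian, one would like to choose $T$ so that $d_T$ reflects the Riemannian distance $d_M$. Georgakopoulos \& Vigolo \cite[Theorem~A]{GV} proved that the two can be made quasi-isometric when $M$ is a complete surface with a uniform net. They asked whether this remains true in higher dimensions, and whether the simplices can moreover be given uniformly bounded intrinsic diameters \cite[Section~5.4]{GV}.

Our main result answers both questions. It needs no uniform net, and it has no multiplicative error.

\begin{alphthm}\label{thm:main}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$, and let $\eps>0$. Then $M$ has a triangulation $T$ whose simplices, of all dimensions, have intrinsic diameter less than $1$, and such that
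\[
 d_M(u,v)\le d_T(u,v)< d_M(u,v)+1+\eps
\]
for all vertices $u,v$.
\end{alphthm}

Manifolds are connected and without boundary, and triangulations are simplicial complexes. Those that we construct in dimension $n\ge3$ are piecewise smooth (see Section~\ref{ssec:triangulations}).

The closest earlier result in these dimensions is that of Bowditch \cite{Bowditch}, who obtains bi-Lipschitz triangulations under bounds on the curvature and the injectivity radius. For surfaces, Davies showed that bounded genus can replace the uniform net \cite{DavStr}, but that there are complete surfaces for which the inclusion of the simplicial $1$-skeleton of a triangulation is never a quasi-isometry \cite{DavSur}. The assumption $n\ge 3$ in Theorem~\ref{thm:main} is therefore necessary.

\medskip

We derive Theorem~\ref{thm:main} from a more flexible statement. For Riemannian metrics $g,g'$, write $g<g'$ if $g'-g$ is positive definite at every point. No uniform gap is required.

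\begin{alphthm}\label{thm:sandwich}
Let $g<g'$ be complete Riemannian metrics on a manifold $M$ of dimension $n\ge3$. Then $M$ has a triangulation $T$ whose simplices have intrinsic $g$-diameter less than $1$, and such that
\[
 d_g(u,v)\le d_T(u,v)\le\lceil d_{g'}(u,v)\rceil
\]
for all vertices $u,v$.
\end{alphthm}

If $(M,g')$ has diameter at most $1$, this says that every two vertices of $T$ are adjacent. The existence of such \emph{neighbourly} triangulations of closed manifolds is due to Walkup \cite{Walkup} for $n=3$ and to Swartz \cite{Swartz} in general. Our proof builds on their constructions. We carry these out inside the star of a single vertex, and show that they can be realised at an arbitrarily small cost in length. This lets us add edges to a triangulation one at a time, while all the vertices created along the way are twins of existing ones.

Rescaling Theorem~\ref{thm:main} settles the remaining part of the question in \cite{GV}, which concerns the length metric of the $1$-skeleton. For surfaces, see Ntalampekos \& Romney \cite{NR} and \cite[Theorem~B and Corollary~C]{GV}.

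\begin{alphcor}\label{cor:length}
For every $\eps>0$, every complete Riemannian manifold of dimension $n\geq3$ has a triangulation with simplices of intrinsic diameter less than $\eps$, such that the inclusion of the $1$-skeleton with its induced length metric is a $(1,\eps)$-quasi-isometry.
\end{alphcor}

\subsection{The optimal additive error}

Theorem~\ref{thm:sandwich} suggests that one might achieve $d_T=\lceil d_M\rceil$ exactly. This turns out to be impossible already in Euclidean space, and we obtain a complete description of the attainable errors.

\begin{alphthm}\label{thm:sharp}
For $n\ge3$ and $a,b\ge0$ the following are equivalent:
\begin{enumerate}
\item every complete Riemannian $n$-manifold $M$ has a triangulation $T$, with simplices of uniformly bounded intrinsic diameter, such that $d_M-a\le d_T\le d_M+b$ on its vertices;
\item $b\ge1$ and $a+b>1$.
\end{enumerate}
Moreover, for every $a>0$ one can achieve $d_M-a\le d_T\le\lceil d_M\rceil$.
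\end{alphthm}

Taking $a<1$ in the last statement gives $|d_T-d_M|<1$: each simplicial distance is the Riemannian distance rounded up or down.

\subsection{Reducing the distortion for surfaces}

In dimension two some hypothesis is needed. We keep that of \cite[Theorem~A]{GV} and strengthen the conclusion.

\begin{alphthm}\label{thm:surface}
Let $\Sigma$ be a complete Riemannian surface with a uniform net, and let $\eps>0$. Then there are constants $\lambda,A>0$ and a triangulation $T$ of $\Sigma$, with triangles of uniformly bounded $d_\Sigma$-diameter, such that for all vertices $u,v$
\[
 d_\Sigma(u,v)-A\le\lambda\, d_T(u,v)\le(1+\eps)\,d_\Sigma(u,v)+A .
\]
\end{alphthm}

\section{Notation and preliminaries}

\subsection{Quasi-isometries and nets}
Throughout, $M$ is a complete Riemannian $n$-manifold with distance $d=d_M$. Open and closed balls are denoted by $B(p;r)$ and $\overline B(p;r)$, and the length of a curve $\gamma$ by $|\gamma|$. A set is \emph{$\theta$-dense} if every point lies within distance $\theta$ of it. A \emph{$(1,A)$-quasi-isometry} is a map with $A$-dense image that changes distances by at most $A$. A \emph{uniform net} is a uniformly separated set $X$ which is $\theta$-dense for some $\theta$ and satisfies $\sup_p|X\cap B(p;r)|<\infty$ for every $r$.

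\subsection{Graphs and triangulations}\label{ssec:triangulations}
A path in a graph is \emph{induced} if its non-consecutive vertices are non-adjacent. A \emph{blow-up} of a graph $\Gamma$ is obtained by replacing each vertex $y$ by a finite non-empty \emph{class} $[y]$, and joining distinct vertices $u\in[y]$, $v\in[z]$ exactly when $y=z$ or $yz\in E(\Gamma)$.

Simplicial complexes are locally finite. We realise a complex $K$ as a subset $|K|$ of the vector space with basis $V(K)$, and identify a simplex with its vertex set when convenient. We write $\lk\rho$ for the link of a simplex $\rho$, and $*$ for the join. A \emph{segment} in $|K|$ is a straight segment contained in one simplex.

A \emph{triangulation} of $M$ is a complex $K$ together with a homeomorphism $f\colon|K|\to M$, which we often suppress. It is \emph{smooth} if $f$ is a smooth embedding on every closed simplex. It is \emph{piecewise smooth} if it is obtained from a smooth one by precomposing with a piecewise linear (PL) homeomorphism. Smooth triangulations exist, and their links are PL spheres \cite{Whitehead,Munkres}; so the links of piecewise smooth triangulations are PL spheres too. In Sections~2--4 all triangulations are piecewise smooth.

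We use two operations on a PL $n$-manifold $K$, both of which preserve its PL type.
\begin{itemize}
\item The \emph{stellar subdivision} at a simplex $\tau$ replaces $\tau*\lk\tau$ by $z*\partial\tau*\lk\tau$, where $z$ is a new vertex.
\item Let $F*p$ and $F*q$ be distinct $n$-simplices, where $pq$ is not an edge. The \emph{flip} at $F$ replaces them by $pq*\partial F$.
\end{itemize}
A flip creates the single edge $pq$, and if $n\ge3$ it destroys no edge. If $\tau\in\lk\rho$, then the stellar subdivision at $\rho*\tau$ acts on $\lk\rho$ as the stellar subdivision at $\tau$. In particular, if $\tau$ is a vertex, then in $\lk\rho$ it is just replaced by the new vertex.

\subsection{The span of a simplex}
For a map $\varphi$ from a simplex $\sigma$ to $M$, let $\spn(\varphi)$ be the supremum of the lengths of the curves $\varphi\circ s$, where $s$ is a segment in $\sigma$. The \emph{span} of a simplex $\sigma$ of a triangulation $(K,f)$ is $\spn(\sigma)=\spn(f|_\sigma)$. The span of an edge is its length. In general $\spn(\sigma)$ bounds the \emph{intrinsic diameter} of $f(\sigma)$, that is, its diameter in its own induced length metric. It bounds that of the open simplex as well.

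Length can drop in a uniform limit, but not if the number of linear pieces stays bounded.

\begin{lem}\label{lem:span}
Let $(K,f)$ be a triangulation of $M$. Let $h_j$ be continuous maps from a simplex $\sigma$ to a fixed finite subcomplex of $K$, converging uniformly to $h$. Suppose there is $N$ such that, for each $j$, every segment in $\sigma$ splits into at most $N$ pieces that $h_j$ maps affinely into simplices. Then $\limsup_j\spn(fh_j)\le\spn(fh)$.
\end{lem}

\begin{proof}
Subdividing $K$ and increasing $N$, we may assume that $f$ is smooth on each simplex. After passing to a subsequence, choose affine maps $s_j\colon[0,1]\to\sigma$ such that $|fh_js_j|$ tends to the upper limit in question. Passing to a further subsequence, we may assume that $s_j\to s$, that the break points of $h_js_j$ converge in $[0,1]$, and that the $i$th piece of $h_js_j$ lies in a simplex independent of $j$. This piece then converges to an affine, possibly constant, piece of $hs$. Within one simplex, the length of the $f$-image of a segment depends continuously on its endpoints. Hence $|fh_js_j|\to|fhs|\le\spn(fh)$.
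\end{proof}

\section{Adding one edge to a triangulation}

The following proposition joins two neighbours of a vertex $x$, at the price of replacing $x$ by a set of twins.

\begin{prop}\label{prop:shortcut}
Let $(K,f)$ be a triangulation of $M$, where $n\ge3$. Let $u,v$ be distinct non-adjacent neighbours of a vertex $x$, and let $\eta>0$. There is a triangulation $(K',f')$, which contains unchanged every simplex of $K$ avoiding $x$, such that:
\begin{enumerate}
\item the $1$-skeleton of $K'$ is obtained from that of $K$ by replacing $x$ with a finite clique $W$, joining each vertex of $W$ to each neighbour of $x$, and adding the edge $uv$;
\item $f'(W)\subset B(f(x);\eta)$;
\item every simplex containing $uv$ has span at most $|ux|+|xv|+\eta$, with these lengths measured in $(K,f)$;
\item for every other simplex $\sigma$ of $K'$, the set $\pi(\sigma)$ is a simplex of $K$ and $\spn(\sigma)\le\spn(\pi(\sigma))+\eta$. Here $\pi$ sends $W$ to $x$ and fixes the other vertices.
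\end{enumerate}
\end{prop}

We first construct the complex $K'$, and then the map $f'$. The combinatorial method, which is to cone off stacked balls containing all vertices and to insert missing edges by flips, is that of Walkup \cite{Walkup} and Swartz \cite{Swartz}. As we need a relative version, we give full proofs.

\subsection{Spanning stacked balls}
Let $L$ be a PL $m$-sphere, $m\ge1$. A \emph{stacked ball} in $L$ is the subcomplex generated by a sequence of $m$-simplices $\sigma_1,\dots,\sigma_k$ such that, for $j\ge2$, we have $\sigma_j=F_j*q_j$, where $F_j$ is a face of an earlier simplex and the vertex $q_j$ lies in no earlier simplex. Since $F_j$ lies in only two $m$-simplices of $L$, each $\sigma_j$ is attached along the boundary, and the result is indeed a ball. If $m\ge2$, all its vertices lie on its boundary, and the link in it of a vertex $z$ is a stacked ball in $\lk_L z$. We call a stacked ball \emph{spanning} if it contains all vertices of $L$. For example, either side of a Hamilton cycle in a $2$-sphere is a triangulated polygon without interior vertices, and hence a spanning stacked ball.

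\begin{lem}\label{lem:spanning}
Let $D$ be a stacked ball in a PL $m$-sphere $L$. After finitely many stellar subdivisions of $L$, at simplices of positive dimension not belonging to $D$, the sequence defining $D$ can be prolonged to one defining a spanning stacked ball.
\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$, prolong the path $D$ around the cycle $L$. For $m\ge2$ it suffices to decrease the number of vertices outside the ball.

Choose an edge $zy$ with $z\in D$ and $y\notin D$, and apply the induction hypothesis to $D_z=\lk_Dz$ inside $\lk_Lz$. A subdivision at $\tau\notin D_z$ is carried out by subdividing $L$ at $z*\tau\notin D$. We obtain a spanning stacked ball $E$ in $\lk_Lz$ which prolongs $D_z$. It contains $y$ and all the new vertices.

Some vertices $q$ of $E$ may lie in $D$ but not in $D_z$. For each of these, subdivide $L$ at the edge $zq$, which is not in $D$. This replaces $q$ by a new vertex in $\lk_Lz$, and so in $E$. Now no vertex of $E$ outside $D_z$ lies in $D$. Therefore $D\cup(z*E)$ is a stacked ball prolonging $D$, and it contains $y$ and every vertex we have created.
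\end{proof}

\subsection{Retriangulating a star}
Let $K$ and $x$ be as in Proposition~\ref{prop:shortcut}, and let $U$ be the set of neighbours of $x$ in $K$. We modify $K$ step by step, and denote by $W$ the set consisting of $x$ and all vertices created so far. The following moves are called \emph{admissible}:
\begin{itemize}
\item a stellar subdivision at a simplex of dimension at least $2$ that meets $W$;
\item a flip of $F*p$ and $F*q$, where $F$ meets $W$ and $p\in W$.
\end{itemize}
Admissible moves destroy no edge, and every simplex that they create or destroy meets $W$. All neighbours of vertices in $W$ remain in $W\cup U$. Moreover, the map $\pi$ collapsing $W$ to $x$ remains a simplicial map to $K$, since the image of each new simplex is contained in the image of an old one. For a flip, this old simplex is $F*q$.

Let $\rho\subseteq W$ be a non-empty simplex and $D$ a stacked ball in $\lk\rho$. To \emph{cone off} $\rho*D$ is to replace it by $w*\partial(\rho*D)$, where $w$ is a new vertex. This is a sequence of admissible moves. Indeed, in the notation above, we subdivide at $\rho*\sigma_1$ to create $w$, and then flip at $\rho*F_2,\dots,\rho*F_k$ in turn. The flip at $\rho*F_j$ is allowed because $q_j$ is not yet adjacent to $w$.

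Call a non-empty simplex $\rho\subseteq W$ an \emph{axis} if its link contains every vertex of $(W\cup U)\setminus\rho$. Initially $\{x\}$ is an axis.

\begin{lem}\label{lem:cone}
Let $\rho$ be an axis and $D$ a spanning stacked ball in $\lk\rho$. Coning off $\rho*D$ joins the new vertex $w$ to every other vertex of $W\cup U$, and creates no other edge. If $\dim D\ge2$, then $\rho*w$ is an axis with link $\partial D$.
\end{lem}

\begin{proof}
The vertices of $\rho*D$ are all the old vertices of $W\cup U$, and the moves just described join $w$ to each of them. The link of $\rho$ in $\partial(\rho*D)=(\partial\rho*D)\cup(\rho*\partial D)$ is $\partial D$. If $\dim D\ge2$, it contains all vertices of $D$.
\end{proof}

Suppose that $\rho$ is an axis whose link has dimension at least $2$. The subdivisions of $\lk\rho$ provided by Lemma~\ref{lem:spanning} are induced by admissible subdivisions at simplices $\rho*\tau$, under which $\rho$ remains an axis. Lemma~\ref{lem:cone} then gives an axis of one dimension higher. Starting from $\{x\}$, we thus reach by admissible moves a complex in which
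\begin{equation}\label{eq:axis}
\text{there is an axis of dimension $n-2$.}
\end{equation}
The link of such an axis is a cycle. The subdivisions may have produced many non-adjacent pairs in $W\cup U$. The next lemma removes such a pair without producing any others.

\begin{lem}\label{lem:insert}
Assume \eqref{eq:axis}, and let $p,q\in W\cup U$ be distinct and non-adjacent. There is a sequence of admissible moves after which $F*p$ and $F*q$ are $n$-simplices for some $F\subseteq W$. After the flip at $F$, further admissible moves restore \eqref{eq:axis}. Each new vertex is joined to all of $W\cup U$ by the coning that creates it, and $pq$ is the only new edge between old vertices.
\end{lem}

\begin{proof}
Let $\rho$ be the axis. Its vertices are adjacent to all other vertices of $W\cup U$, so $p$ and $q$ lie on the cycle $\lk\rho$. Deleting an edge of this cycle gives a spanning path $P=p_1\dots p_m$ with $p_1=p$ and $p_k=q$ for some $k\geq3$. Since $n\ge3$, we can write $\rho=\alpha*ab$, where $ab$ is an edge and $\alpha$ is possibly empty.

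Cone off $\rho*P$ with a new vertex $w_1$. Then $\beta=\alpha*w_1$ is an axis whose link is the $2$-sphere $\partial(ab*P)$. This sphere contains $P$ and all edges $ap_i$ and $bp_i$, so it has the Hamilton cycle
\[
 C=(p_{k-1},\dots,p_1,\;a,\;p_k,\dots,p_m,\;b).
\]
Let $D$ be one side of $C$, and cone off $\beta*D$ with a new vertex $w_2$. The link of $\beta*w_2$ is now $C$, on which $p,a,q$ are consecutive. Thus $F=\beta*w_2*a$ is as required.

In $\lk\beta$, the second coning replaced $D$ by $w_2*C$, and the flip at $F$ exchanges the edge $w_2a$ for $pq$. So $\beta$ is still an axis after the flip, and replacing the edge $p_mb$ of $C$ by the path $p_mw_2b$ gives a Hamilton cycle in its link. Applying Lemma~\ref{lem:cone} to one side of this cycle restores \eqref{eq:axis}. The last assertion holds because Lemma~\ref{lem:cone} applies to all three conings.
\end{proof}

\subsection{Controlling the spans}

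\begin{proof}[Proof of Proposition~\ref{prop:shortcut}]
First achieve \eqref{eq:axis}. As long as there are distinct non-adjacent vertices $p\in W$ and $q\in W\cup U$, join them using Lemma~\ref{lem:insert}. The flip involved is admissible since $p\in W$, and the number of such pairs drops by one each time. When none is left, apply Lemma~\ref{lem:insert} to $u,v$, and stop right after the flip. We have obtained complexes
\[
 K=K_0,\ K_1,\ \dots,\ K_r,\ K',
\]
where each $K_i$ arises from $K_{i-1}$ by an admissible move, and $K'$ arises from $K_r$ by a flip at a simplex $F_0\subseteq W$ that creates $uv$. The complex $K'$ satisfies (1).

Extend $\pi$ linearly to the vector space with basis $V(K')$. For $0<t<1$ we define a PL homeomorphism $\phi_i^t\colon|K_i|\to|K_{i-1}|$ as follows, writing $\hat\tau$ for the barycentre of $\tau$.
\begin{itemize}
\item If the move is a subdivision at $\tau$ with new vertex $z$, pick $w\in\tau\cap W$, and put $c=(1-t)w+t\hat\tau$ and $c'=z$. Let $\phi^t_i$ be affine on simplices, send $c'$ to $c$, and fix the other vertices.
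\item If the move is a flip of $F*p$ and $F*q$ with $p\in W$, pick $w\in F\cap W$, and put $c=(1-t)w+t\hat F$ and $c'=(1-t)p+tq$. Subdivide $K_i$ at $pq$, placing the new vertex at $c'$, and subdivide $K_{i-1}$ at $F$, placing the new vertex at $c$. In both cases the flipped region becomes the cone over $\partial F*\partial(pq)$. Let $\phi_i^t$ be the simplicial isomorphism that sends $c'$ to $c$ and fixes the other vertices.
\end{itemize}
In either case
\begin{equation}\label{eq:phi}
 \phi_i^t(y)=y+s(y)(c-c')\qquad\text{with }0\le s(y)\le1,
\end{equation}
where $s(y)$ is the barycentric coordinate of $y$ at the vertex $c'$. Moreover, each segment splits into at most two pieces that $\phi_i^t$ maps affinely into simplices.

As $t\to0$, both $\pi(c)$ and $\pi(c')$ tend to $x$. By \eqref{eq:phi}, $\pi\phi_i^t\to\pi$ uniformly on $|K_i|$. Put $h_t=\phi_1^t\circ\dots\circ\phi_r^t\colon|K_r|\to|K|$. Since $\pi$ is the identity on $|K|$, a telescoping sum gives
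\[
 \sup\|h_t-\pi\|\le\sum_{i=1}^r\sup\|\pi\phi_i^t-\pi\|\longrightarrow0 .
\]

For the last flip, define $\phi\colon|K'|\to|K_r|$ in the same way, but with $c=\hat F_0$ and $c'=(u+v)/2$. We take $f'=f\circ h_t\circ\phi$ for a small $t$. This is a piecewise smooth triangulation, and it agrees with $f$ on the simplices of $K$ avoiding $x$. It satisfies (2) if $t$ is small. On each of the finitely many remaining simplices $\sigma$ of $K'$, Lemma~\ref{lem:span} applies with $N=2^{r+1}$. So for small $t$ we have
\[
 \spn(f'|_\sigma)\le\spn(f\pi\phi|_\sigma)+\eta .
\]

If $\sigma$ does not contain $uv$, then $\phi$ is the identity on $\sigma$, and $\pi$ maps $\sigma$ affinely onto the simplex $\pi(\sigma)$. This proves (4). If $\sigma$ contains $uv$, then its other vertices lie in $F_0\subseteq W$. For $y\in\sigma$ with barycentric coordinates $y_u,y_v$ at $u,v$, we have $s(y)=2\min(y_u,y_v)$, and hence
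\[
 \pi\phi(y)=(y_u-y_v)_+\,u+(y_v-y_u)_+\,v+(1-|y_u-y_v|)\,x .
\]
As $y_u-y_v$ is affine, $\pi\phi$ maps every segment of $\sigma$ monotonically into the path $uxv$. This proves (3).
\end{proof}

\section{Metric triangulation results}

Theorems~\ref{thm:main} and~\ref{thm:sandwich} will follow from the existence of triangulations that are neighbourly up to a given scale.

\begin{thm}\label{thm:local}
Let $n\ge3$, and let $\delta\colon M\to(0,1)$ be continuous. Then $M$ has a triangulation $T$ such that:
\begin{enumerate}
\item every simplex has span less than $1$;
\item every $p\in M$ is within distance $\delta(p)$ of a vertex;
\item distinct vertices $u,v$ with $d(u,v)\le1-\delta(u)$ are adjacent.
\end{enumerate}
\end{thm}

We start from a fine triangulation containing almost geodesic paths, and use Proposition~\ref{prop:shortcut} to bypass these paths by single edges. That proposition cannot shorten an existing edge, so we need the paths to be induced.

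\subsection{A fine triangulation with short induced paths}

\begin{lem}\label{lem:fine}
Let $n\ge2$, and let $\delta\colon M\to(0,1)$ be continuous. Then $M$ has a smooth triangulation $K$ such that:
\begin{enumerate}
\item every simplex containing a point $p$ has span less than $\delta(p)$;
\item any two vertices $u,v$ with $d(u,v)\le1$ are joined by an induced path of length less than $d(u,v)+\delta(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_*(p)$ be the minimum of $\delta$ on $\overline B(p;1)$. By subdividing a smooth triangulation finely enough, we find one, $K_0$, in which every simplex containing a point $p$ has span less than $\delta_*(p)/(8n)$. Every subdivision of $K_0$ satisfies (1).

For each ordered pair of vertices $y,z$ of $K_0$ with $d(y,z)\le2$, choose a $y$--$z$ curve $P_{yz}$ made of a finite number $m_{yz}$ of segments, with
\[
 |P_{yz}|<d(y,z)+\delta_*(y)/4 .
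\]
To find it, move from $y$ and $z$ along very short segments into the interiors of $n$-simplices, and join the resulting points by an almost shortest smooth curve transverse to all simplices. This curve splits into finitely many arcs, each lying in one simplex, and we replace these by inscribed polygons. The curves $P_{yz}$ form a locally finite family.

For each simplex $\sigma$ of $K_0$, choose finitely many affine functions on $\sigma$, and cut $\sigma$ into convex cells along their zero sets. We choose enough functions that the segments of the curves $P_{yz}$ lying in $\sigma$ are unions of cells, and that
\begin{equation}\label{eq:mesh}
 |s|<\frac{\delta_*(y)}{4(m_{yz}+2n)}
\end{equation}
for every segment $s$ in a cell and every pair $y,z$ as above for which $\sigma$ meets $B(y;2)$. There are only finitely many such pairs. Write each chosen function as a linear form in the barycentric coordinates of the vertices of $\sigma$. It is then defined on all of $|K_0|$, and vanishes on the simplices disjoint from $\sigma$. Cutting all simplices along the zero sets of all these forms therefore gives a locally finite complex of convex cells. Let $K$ be a simplicial subdivision of it with no further vertices \cite[Chapter~2]{RS}.

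Suppose that a vertex $u$ of $K$ is interior to a $k$-simplex $\sigma$ of $K_0$, with $k\ge1$. Then $u$ is the intersection of $k$ independent cutting hyperplanes in $\sigma$. Any $k-1$ of them meet in a segment which lies in the $1$-skeleton of $K$ and leads from $u$ to a vertex of $K$ on $\partial\sigma$. By induction, $u$ is joined to a vertex of $\sigma$ by at most $n$ segments that lie both in $\sigma$ and in the $1$-skeleton of $K$.

Now let $u,v$ be as in (2), and join them in this way to vertices $y,z$ of $K_0$. The numbers $\delta_*(u),\delta_*(v),\delta_*(y)$ are all at most $\delta(u)$. Hence $d(y,z)\le d(u,v)+\delta(u)/(4n)\le2$. Together with $P_{yz}$ we obtain a $u$--$v$ walk in the $1$-skeleton, made of at most $m_{yz}+2n$ segments, of length less than $d(u,v)+3\delta(u)/4$. It lies in $B(y;2)$. Each of its segments is an induced path, because the edges of $K$ are straight.

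Two induced paths $P,Q$, where $Q$ starts at the end of $P$, can be merged into one as follows. Follow $P$ to its first vertex that is equal or adjacent to a vertex of $Q$, pass to the last such vertex of $Q$, and continue along $Q$. This uses only vertices of $P\cup Q$, and at most one additional edge. Merging our segments one after another gives an induced $u$--$v$ path. By \eqref{eq:mesh}, the additional edges have total length less than $\delta(u)/4$.
\end{proof}

\subsection{Bypassing the paths}

\begin{prop}\label{prop:blowup}
Let $n\ge3$, let $K$ be a triangulation of $M$ with all spans less than $1$, and choose $r_y\in(0,1)$ for each vertex $y$. Let $\Gamma$ be the graph on $V(K)$ in which distinct vertices are adjacent if they are joined in $K$ by an induced path of length less than $1$. Then $M$ has a triangulation $T$, with all spans less than $1$, whose $1$-skeleton is a blow-up of $\Gamma$ with $[y]\subset B(y;r_y)$ for all $y$.
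\end{prop}

\begin{proof}
Each edge $e$ of $K$ lies on finitely many paths of length less than $1$. We can therefore choose weights $\omega(e)>|e|$ so that each of these paths has total weight less than $1$. For $yz\in E(\Gamma)$, let $\omega(y,z)$ be the least weight of an induced $y$--$z$ path in $K$. Then $d(y,z)<\omega(y,z)<1$. If $yz$ is an edge of $K$, it is the only induced $y$--$z$ path, so $\omega(y,z)>|yz|$.

For each $uv\in E(\Gamma)\setminus E(K)$, fix an interior vertex $x$ of an induced $u$--$v$ path of least weight. Subpaths of induced paths are induced, so $ux,xv\in E(\Gamma)$ and
\begin{equation}\label{eq:split}
 \omega(u,x)+\omega(x,v)\le\omega(u,v).
\end{equation}
Fix $o\in M$, and put $\Phi(uv)=d(o,u)+d(o,v)+\omega(u,v)$. Since $d(o,x)<d(o,v)+\omega(x,v)$, inequality \eqref{eq:split} gives $\Phi(ux)<\Phi(uv)$, and similarly $\Phi(xv)<\Phi(uv)$. The sublevel sets of $\Phi$ are finite, so we can list $E(\Gamma)\setminus E(K)$ as $e_1,e_2,\dots$ in non-decreasing order of $\Phi$. Let $\Gamma_i$ be the $1$-skeleton of $K$ together with $e_1,\dots,e_i$.

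We construct triangulations $T_0=K,T_1,T_2,\dots$ such that:
\begin{itemize}
\item[(i)] the $1$-skeleton of $T_i$ is a blow-up of $\Gamma_i$, with $[y]\subset B(y;r_y)$ for all $y$;
\item[(ii)] every edge between distinct classes $[y],[z]$ has length less than $\omega(y,z)$;
\item[(iii)] all spans are less than $1$.
\end{itemize}
Let $e_i=uv$, and let $x$ be as above, so that $ux,xv\in E(\Gamma_{i-1})$. For each of the finitely many pairs $u'\in[u]$, $v'\in[v]$ in turn, apply Proposition~\ref{prop:shortcut} to $u',v'$ and some $x'\in[x]$, and put the vertices replacing $x'$ in the class $[x]$. The classes $[u]$ and $[v]$ do not change. By part (1) of that proposition, the final $1$-skeleton is a blow-up of $\Gamma_i$.

At each application, (ii) and \eqref{eq:split} give $|u'x'|+|x'v'|<\omega(u,v)<1$. Only finitely many simplices change, and all the metric conditions in (i)--(iii) are strict. By parts (2)--(4) of the proposition, they persist if $\eta$ is small enough. This defines $T_i$.

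The passage from $T_{i-1}$ to $T_i$ only affects simplices within distance $3$ of $u$. Hence the simplices meeting a given bounded set, together with their parametrisations, are eventually constant. The limit $T$ is the required triangulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $K$ be given by Lemma~\ref{lem:fine} for the function $\delta/2$. For each vertex $y$, choose $r_y$ so small that $r_y\le\delta/8$ on $\overline B(y;2)$, and $\delta\ge\frac34\delta(y)$ on $B(y;r_y)$. Let $T$ be given by Proposition~\ref{prop:blowup}. Then (1) holds. Every point $p$ is within distance $\delta(p)/2$ of a vertex $y$ of $K$, and $r_y\le\delta(p)/8$, which gives (2).

For (3), let $u\in[y]$ and $v\in[z]$, where we may assume $y\ne z$. Then $d(y,z)\le2$, so $r_y,r_z\le\delta(y)/8$, and
\[
 d(y,z)\le1-\tfrac34\delta(y)+\tfrac14\delta(y)=1-\tfrac12\delta(y).
\]
Thus $y$ and $z$ are joined in $K$ by an induced path of length less than $1$, and $uv$ is an edge of $T$.
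\end{proof}

\subsection{From local to global distances}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Distances, balls and spans refer to $g$ unless stated otherwise. Let $\kappa(p)\in(0,1)$ be the largest number such that $|\xi|_g\le(1-\kappa(p))|\xi|_{g'}$ for all tangent vectors $\xi$ over $\overline B(p;1)$. It is bounded away from $0$ on bounded sets. We may thus choose a continuous $\delta\colon M\to(0,1)$ with $\delta(q)\le\kappa(p)/3$ whenever $d(p,q)\le1$. Let $T$ be given by Theorem~\ref{thm:local}. Its simplices have intrinsic diameter less than $1$. In particular $d\le d_T$ on vertices.

Let $u\ne v$ be vertices, and let $k=\lceil d_{g'}(u,v)\rceil$. Cut a shortest $g'$-geodesic at points $u=p_0,\dots,p_k=v$ into arcs of $g'$-length at most $1$. Then $d(p_i,p_{i+1})\le1-\kappa(p_i)$. Choose vertices $u_i$ within distance $\delta(p_i)$ of $p_i$, with $u_0=u$ and $u_k=v$. We have
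\[
 d(u_i,u_{i+1})\le1-\kappa(p_i)+\delta(p_i)+\delta(p_{i+1})\le1-\kappa(p_i)/3\le1-\delta(u_i).
\]
So $u_i$ and $u_{i+1}$ are equal or adjacent, and $d_T(u,v)\le k$.
\end{proof}

The next lemma removes the multiplicative error by making local errors summable along geodesics. This idea appears in an argument of Davies recorded in \cite[Section~5.1]{GV}.

\begin{lem}\label{lem:conformal}
For every complete metric $g$ and every $\eps>0$ there are complete metrics $g_-<g<g_+$ such that $g\le4g_-$, $\ d_g\le d_{g_-}+\eps$ and $d_{g_+}\le d_g+\eps$.
\end{lem}

\begin{proof}
Fix $o\in M$ and a smooth function $\psi$ with $0<\psi(p)\le\min(1,\eps/4)\,e^{-d_g(o,p)}$. Put $g_\pm=(1+\psi)^{\pm2}g$. Let $h$ be either $g_-$ or $g$, and let $\gamma$ be a shortest $h$-geodesic with unit speed. If $\gamma(t_0)$ is its point $h$-closest to $o$, then $|t-t_0|\le2d_h(o,\gamma(t))\le2d_g(o,\gamma(t))$ for all $t$. So passing from $h$ to $(1+\psi)^2h$ increases the length of $\gamma$ by
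\[
 \int\psi(\gamma(t))\,dt\le\frac\eps4\int_\R e^{-|t|/2}\,dt=\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:length}]
For the theorem, apply Theorem~\ref{thm:sandwich} to $g<g_+$.

For the corollary, multiply all distances by $4/\eps$, and use Theorem~\ref{thm:main} to find $T$ with $d_T<d+2$. Edges have length less than $1$, so every point of the $1$-skeleton can be reached from a vertex along an arc of length less than $1/2$ in an edge. The length metric of the $1$-skeleton thus lies between $d$ and $d+4$. Now scale back.
\end{proof}

\section{Sharpness of the additive error}

The obstruction to $d_T=\lceil d_M\rceil$ is that only finitely many directions are available at each vertex.

\begin{prop}\label{prop:euclid}
Let $n\ge2$ and $R>0$. There is no locally finite graph $G$ whose vertices form an $R$-dense subset of $\R^n$ and satisfy $|u-v|\le d_G(u,v)\le|u-v|+1$.
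\end{prop}

\begin{proof}
Suppose that $G$ is such a graph. We may assume that $0$ is a vertex. Its finitely many neighbours $w$ satisfy $|w|\le1$, so there are a unit vector $\xi$ and $\kappa\in(0,1)$ with $\langle w,\xi\rangle<1-2\kappa$ for all of them. Let $\mathcal C$ be the cone of points $p\ne0$ with $\bigl|p/|p|-\xi\bigr|<\kappa/8$. For a vertex $v\in\mathcal C$ we have
\[
 d_G(0,v)\ge1+\min_w|v-w|\ge1+|v|-\max_w\langle w,v/|v|\rangle>|v|+\kappa .
\]
Since $d_G(0,v)$ is an integer and is at most $|v|+1$, it follows that
\begin{equation}\label{eq:gap}
 \text{the fractional part of $|v|$ is less than $1-\kappa$ for every vertex $v\in\mathcal C$.}
\end{equation}

We contradict this using a path that is almost perpendicular to $\xi$. Choose a unit vector $\zeta$ with $\langle\zeta,\xi\rangle=\kappa/2$. For large $j$, take a shortest path in $G$ from a vertex within distance $R$ of $j^2\xi$ to a vertex within distance $R$ of $j^2\xi+j\zeta$. Let $s_1,\dots,s_k\in\R^n$ be its steps. Then $|s_i|\le1$ and $j-2R\le k\le j+2R+1$, while $\sum_i\langle s_i,\zeta\rangle\ge j-2R$. Hence
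\[
 \sum_i|s_i-\zeta|^2\le2\sum_i\bigl(1-\langle s_i,\zeta\rangle\bigr)\le8R+2 .
\]
So the number of steps with $|s_i-\zeta|\ge\kappa/8$ is bounded independently of $j$. For large $j$, there is therefore a run of more than $4/\kappa$ consecutive steps with $|s_i-\zeta|<\kappa/8$.

Drawn with straight edges, the path stays within distance $j+3R+1$ of $j^2\xi$, so it lies in $\mathcal C$ for large $j$. The gradient of the norm at $p$ is $p/|p|$. Thus each step of the run increases the norm by an amount between $\kappa/4$ and $3\kappa/4$. The total increase exceeds $1$, so some step of the run starts below an integer and ends at or above it. The vertex where this step starts violates \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $a>0$, and apply Theorem~\ref{thm:sandwich} to the metrics $g_-<g$ given by Lemma~\ref{lem:conformal} with $\eps=a$. We obtain $d_M-a\le d_T\le\lceil d_M\rceil$, with simplices of intrinsic $g$-diameter less than $2$. This proves the last statement, and also (1) when $a>0$ and $b\ge1$. When $b>1$, statement (1) follows from Theorem~\ref{thm:main}. So (2) implies (1).

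Conversely, if $b<1$, then (1) fails for a round sphere of diameter less than $1-b$, as we see by looking at two adjacent vertices. The only remaining case is $(a,b)=(0,1)$, where (1) fails for $\R^n$ by Proposition~\ref{prop:euclid}.
\end{proof}

\section{Surfaces with a uniform net}

In a surface, crossings between geodesics force extra vertices. A uniform net bounds their number, and we choose the scale $\lambda$ so small that their cost is negligible. The rest of the triangulation is then added without creating shortcuts. The contraction of trees in the second step follows \cite[Section~4]{GV}.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The compact case is trivial, so assume that $\Sigma$ is unbounded. Let $X$ be a $\theta$-dense uniform net, and put $R=3\theta/\eps$.

\smallskip
\emph{Step 1: an embedded graph with the right metric.}
Join each pair of points of $X$ at distance at most $R+2\theta$ by one shortest geodesic. Two of these geodesics are disjoint, or meet in one point, or share a single arc with endpoints in $X$. Their union is thus a locally finite embedded graph, whose vertices are the points of $X$ and the crossing points. Since $X$ is uniform, there is $N$ such that each chosen geodesic contains at most $N$ vertices.

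Put $\lambda=\theta/(2N)$, and subdivide each edge $e$ into $\lceil|e|/\lambda\rceil+1$ equal parts. The resulting graph $H$ is simple, and its edges have length at most $\lambda$. Each chosen geodesic consists of at most $(R+3\theta)/\lambda$ edges. Given $x,x'\in X$, cut a shortest geodesic between them into arcs of length at most $R$, and move the cut points to $X$. This gives
\begin{equation}\label{eq:H}
 \lambda\,d_H(x,x')\le\lceil d_\Sigma(x,x')/R\rceil(R+3\theta)\le(1+\eps)\,d_\Sigma(x,x')+R+3\theta .
\end{equation}
In particular $H$ is connected. Every vertex of $H$ is at bounded $d_H$-distance from $X$.

\smallskip
\emph{Step 2: a cell decomposition with the same vertices.}
Take $K$ from Lemma~\ref{lem:fine} with $\delta=1/4$. Perturb it by a $2$-bi-Lipschitz diffeomorphism, so that its $1$-skeleton meets $H$ only in transverse crossings away from the vertices of both graphs. Let $G_0$ be the union of the two graphs, with the crossings as additional vertices. Since $H$ is connected and unbounded, the part of $G_0$ in any closed triangle of $K$ is connected. The faces of $G_0$ are therefore open discs, of diameter less than $1$.

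Each vertex of $G_0$ is joined to $H$ by a path in $G_0$ of uniformly bounded length. Indeed, it is within distance $\theta$ of a triangle containing a point of $X$, and the boundary of that triangle meets $H$. By repeated use of Lemma~\ref{lem:fine}, vertices of $K$ at bounded distance are joined by edge paths of bounded length.

Define a spanning forest $Y$ of $G_0$ as follows. Each edge of $H$ is a path in $G_0$, and we put all but one of the edges of this path in $Y$. For each vertex of $G_0$ not lying on $H$, we add the first edge of a path of least length from it to $H$. The components of $Y$ are finite trees of uniformly bounded diameter, each containing exactly one vertex of $H$. Contract each tree to that vertex, inside pairwise disjoint thin disc neighbourhoods of the trees. We obtain a locally finite embedded multigraph $G_1$, with vertex set $V(H)$, which contains a copy of $H$ on these vertices. Its faces are open discs of diameter at most some constant $D$.

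\smallskip
\emph{Step 3: filling the faces.}
Fix an integer $k\ge\max(3,D/\lambda)$. Subdivide each edge of $G_1$ outside the copy of $H$ into $k$ edges, obtaining a simple graph. Consider a face, with boundary walk $z_1^0,\dots,z_m^0$; here $m\ge3$, and lower indices are taken modulo $m$. Draw in it $k$ concentric cycles $z_1^j,\dots,z_m^j$, for $1\le j\le k$. Join $z_i^j$ to $z_i^{j-1}$ and $z_{i+1}^{j-1}$, and join the innermost cycle to a central vertex. No loops or parallel edges arise, so doing this in every face gives a triangulation $T$. Its triangles have diameter at most $D$.

We claim that $d_\Sigma\le\lambda\,d_T$ on $V(H)$. Fix $u\in V(H)$, and define $\varphi(y)=d_\Sigma(u,y)/\lambda$ for $y\in V(H)$. This function changes by at most $1$ along the edges of $H$, and varies by at most $k$ on the boundary of each face of $G_1$. Extend it linearly along the subdivided edges. In a face as above, let $\mu=\min_i\varphi(z_i^0)$, set
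\[
 \varphi(z_i^j)=\min\{\varphi(z_i^0),\ \mu+k-j\},
\]
and give the central vertex the value $\mu$. The formula is consistent for $j=0$, and gives $\mu$ for $j=k$. Now $\varphi$ changes by at most $1$ along every edge of $T$, and $\varphi(u)=0$. The claim follows.

As $d_T\le d_H$ on $V(H)$, the claim and \eqref{eq:H} give the required inequalities for points of $X$. Finally, for every vertex of $T$ there is a point of $X$ at uniformly bounded distance from it in both $d_T$ and $d_\Sigma$. So the inequalities hold for all vertices once $A$ is large enough.
\end{proof}

\section{Concluding remarks and further questions}

\subsection{Vertex degrees}
Our triangulations are locally finite, but we do not bound their degrees. No such bound is possible in the generality of Theorem~\ref{thm:main}, since a manifold quasi-isometric to a graph of bounded degree has a uniform net (see \cite[Section~4]{GV}). Additive approximation by graphs of bounded degree is a different problem, studied by Burago \& Ivanov \cite{BI}.

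\subsection{Smoothness}
The flips in Proposition~\ref{prop:shortcut} bend the simplices, which is why the resulting triangulations are only piecewise smooth.

\begin{question}
Can the triangulation in Theorem~\ref{thm:main} be chosen smooth, with edges that are geodesics?
\end{question}

\end{document}
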